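\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\1}{\mathbf{1}}
\newcommand{\val}[1]{\bigl\langle #1\bigr\rangle}

\title{A Short Proof of Core-Periphery Structure\\ under Katz--Bonacich Centrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Arieli, Correia-da-Silva, Hann-Caruthers and Rubinchik consider agents who buy links to raise a weighted count of their walks. Their main theorem says that, for all positive and weakly decreasing weights, every equilibrium network is core-periphery. We show that the injection lemma and the deviation proposition on which their proof rests are false. We replace both by one inequality, which follows from the resolvent identity. It gives a short proof of the theorem for Katz--Bonacich centrality at every admissible decay rate, for all rapidly decaying weights, and for arbitrary weights when the agents' cumulative walk counts do not cross. This falls short of the full theorem, which we neither prove nor refute. We also disprove the authors' conjecture that the periphery always pays for its links to the core.
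\end{abstract}

\section{Introduction}

Which networks form when agents pay for links in order to become central? \citet{ACHR}, henceforth ACHR, pose this question for centralities that count the walks leaving an agent, with weight $a_k$ on walks of length $k$. Their Theorem~1 states that if $a_1\ge a_2\ge\cdots>0$, then every equilibrium network has a core of agents who are linked to everyone, and no other links.

\medskip
\noindent\textbf{The existing argument.}
ACHR let one agent copy links that several others pay for. An injection between sets of walks is meant to show that the copies are worth more to her than the originals are to their sponsors. In Section~\ref{sec:counter} we show that no such injection need exist. The deviation criterion deduced from it also fails, even for Katz--Bonacich centrality. Their route therefore cannot be repaired by a better injection.

\medskip
\noindent\textbf{Main result.}
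We give a different argument, about two pages long, that uses no injection. It rests on one inequality (Proposition~\ref{prop:compare}). Roughly, copied links are worth more to the imitator if she is already as central as the sponsor, or if the sponsor pays for half of the links that the imitator lacks. Applied to a minimal obstruction, this yields the core-periphery property under any of three conditions (Theorem~\ref{thm:main}). One of them is the whole Katz--Bonacich family.

\medskip
\noindent\textbf{What is not proved.}
We do not obtain ACHR's theorem at full strength. Our proof works for arbitrary weights until its last step, which selects the deviating agent, and that step needs one of the three conditions. We know of no valid proof of the general statement and of no counterexample to it.

\subsection{Related Literature}

The closest work is ACHR. The model and the statement are theirs, and so is the idea of playing a sponsor's willingness to keep links against an imitator's refusal to add them. One-sided sponsorship with two-way benefits goes back to \citet{BG}. In related models, \citet{KTZ} and \citet{Hiller} obtain nested split graphs, in which neighborhoods are ordered by inclusion.

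Our tools are standard, and we prove what we use. Formulas for the change in Katz centrality when nodes or links are removed appear in \citet{BCZ} and \citet{ABF}. Lemma~\ref{lem:dom} is a version of the principle that centralities respect neighborhood inclusion \citep{SB}. Modules come from \citet{Gallai}, and peeling off dominating vertices is familiar from threshold graphs \citep{CH}. What we add is Proposition~\ref{prop:compare}, its use on a minimal module, and the counterexamples.

\section{Centrality Network Formation}

Each agent $i\in N=\{1,\dots,n\}$, where $n\ge2$, sponsors links to a set $s_i\subseteq N\setminus\{i\}$. In the undirected network $G=G(s)$, agents $i$ and $j$ are adjacent if $j\in s_i$ or $i\in s_j$. We write $A$ for the adjacency matrix, $N_G(i)$ for the neighbors of $i$, and $N_G[i]=N_G(i)\cup\{i\}$.

\subsection{Payoffs: Centrality and Costs}

Agent $i$ receives
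\[
u_i(s)=\sum_{k\ge1}a_k(A^k\1)_i-c\,|s_i|,
\qquad c>0,\quad a_1\ge a_2\ge\cdots>0.
\]
As in ACHR, the radius of convergence of $\sum_k a_kz^k$ exceeds $n-1$. Katz--Bonacich centrality is the case $a_k=\delta^k$ with $0<\delta<1/(n-1)$. Equilibrium means pure Nash equilibrium. No link is paid for twice in equilibrium, so a link disappears when its sponsor drops it.

\subsection{Walk Generating Functions}

Define the power series
\[
R=(I-zA)^{-1}=\sum_{k\ge0}z^kA^k,\qquad y=R\1.
\]
Thus $R_{ij}=R_{ji}$ counts walks from $i$ to $j$ by length, and $y_i$ counts all walks from $i$. The series of networks $G'$, $G^+$ and $G^-$ carry the same superscripts. For a vector $x$ and a set $X$, put $x(X)=\sum_{t\in X}x_t$.

For a series $f=\sum_kf_kz^k$ let $\val f=\sum_{k\ge0}a_kf_k$, where $a_0=a_1$. Up to a constant, the benefit of agent $i$ is $\val{y_i}$. Every series evaluated below has coefficients $O(k(n-1)^k)$, so these sums converge absolutely.

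Write $f\preceq g$ if $f_0+\dots+f_m\le g_0+\dots+g_m$ for all $m$, that is, if $(g-f)/(1-z)$ has nonnegative coefficients. Such inequalities can be added, and multiplied by series with nonnegative coefficients. Since $\val f=\sum_m(a_m-a_{m+1})(f_0+\dots+f_m)$,
\begin{equation}\label{eq:mono}
f\preceq g\quad\Longrightarrow\quad\val f\le\val g.
\end{equation}

Any two networks satisfy the resolvent identity $R'-R=zR'(A'-A)R=zR(A'-A)R'$. If $G'$ arises from $G$ by adding new links from $v$ to the members of $X$, summing row $v$ gives
\begin{equation}\label{eq:res}
y'_v-y_v=z\sum_{t\in X}\bigl(R'_{vv}\,y_t+R'_{vt}\,y_v\bigr)
=z\sum_{t\in X}\bigl(R_{vv}\,y'_t+R_{vt}\,y'_v\bigr).
\end{equation}

\section{Equilibrium Architecture}

\begin{definition}
A network is \emph{core-periphery} if, for some $C\subseteq N$, its edges are exactly the pairs of agents that meet $C$.
\end{definition}

\begin{theorem}\label{thm:main}
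An equilibrium network $G$ is core-periphery if any one of the following holds:
\begin{enumerate}[(a)]
\item $a_k=\delta^k$, with $0<\delta<1/(n-1)$;
\item $a_2>\sum_{k\ge5}(k-4)(n-1)^{k-2}a_k$;
\item any two agents satisfy $y_i\preceq y_j$ or $y_j\preceq y_i$ in $G$.
\end{enumerate}
\end{theorem}

Condition (b) holds whenever $a_{k+1}\le a_k/(2n-2)$ for all $k$. It also holds for total communicability, $a_k=\beta^k/k!$, when $\beta\le2/(n-1)$. Condition (c) places no further restriction on the weights. It holds in regular networks and, by Lemma~\ref{lem:dom} below, in nested split graphs.

\section{Proof of Theorem \ref{thm:main}}

We first compare two agents within one network.

\begin{lemma}\label{lem:dom}
In any network $G$, let $i\ne j$ and $D=N_G(j)\setminus N_G[i]$. Then $y_j\preceq y_i+z\,y(D)$. If $D=\varnothing$, then also $R_{jj}\preceq R_{ii}$, and $R_{jt}\preceq R_{it}$ for $t\notin\{i,j\}$.
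\end{lemma}

\begin{proof}
Let $h$ be a nonnegative vector with $h_i=h_j$, and put $x=Rh$. Subtracting rows $i$ and $j$ of $x=h+zAx$ and rearranging,
\[
(1+zA_{ij})\bigl(x_i+z\,x(D)-x_j\bigr)=z\,x\bigl(N_G(i)\setminus N_G[j]\bigr)+z^2A_{ij}\,x(D).
\]
The right side has nonnegative coefficients. It keeps them when divided by $(1+zA_{ij})(1-z)$, which is $1-z$ or $1-z^2$. Hence $x_j\preceq x_i+z\,x(D)$. Take $h=\1$, $h=e_i+e_j$ and $h=e_t$, where $e_v$ denotes a unit vector.
\end{proof}

Next we compare what links are worth to an imitator and to their sponsor.

\begin{proposition}\label{prop:compare}
Let $s$ be an equilibrium, $i$ an agent, and $T\subseteq N\setminus N_G[i]$. Let $G^+$ be $G$ with the links from $i$ to $T$ added, and put $g_t=\val{z(R^+_{ii}\,y_t+R^+_{it}\,y_i)}$ for $t\in T$. Then
\begin{equation}\label{eq:add}
g(T)\le c\,|T|.
\end{equation}
Suppose further that $N_G(j)\subseteq N_G[i]\cup T$ and $\varnothing\ne S\subseteq s_j\cap T$. Let $G^-$ be $G$ with the links from $j$ to $S$ removed, and put $r=\sum_{t\in S}R^-_{jt}$. Then
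\begin{equation}\label{eq:key}
g(S)\ge(c+a_2)|S|+\val{zr\,\bigl(y_i+2z\,y(S)-y_j\bigr)}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:res}, $g(T)$ is the benefit to $i$ of adding the links to $T$. This gives \eqref{eq:add}.

In $G^+$, every neighbor of $j$ other than $i$ is a neighbor of $i$. Therefore
\[
R^+_{ii}\succeq R^+_{jj}\succeq R^-_{jj}+2zr,
\qquad
R^+_{it}\succeq R^+_{jt}\succeq R^-_{jt}+z\quad(t\in S).
\]
In each chain the first inequality is Lemma~\ref{lem:dom} and the second is a count of walks. The term $2zr$ counts the closed walks at $j$ in $G$ that use a removed link only at the first step, or only at the last step. The term $z$ counts the walk $(j,t)$.

By the second form of \eqref{eq:res}, $y_j-y^-_j=z\bigl(R^-_{jj}\,y(S)+r\,y_j\bigr)$. So the two chains give
\[
z\sum_{t\in S}\bigl(R^+_{ii}\,y_t+R^+_{it}\,y_i\bigr)
\succeq(y_j-y^-_j)+|S|\,z^2y_i+zr\,\bigl(y_i+2z\,y(S)-y_j\bigr).
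\]
Now apply \eqref{eq:mono}. We have $\val{y_j-y_j^-}\ge c|S|$ because $j$ keeps her links to $S$, and $\val{z^2y_i}\ge a_2$.
\end{proof}

Call agents $u$ and $v$ \emph{twins} if they have the same neighbors outside $\{u,v\}$.

\begin{corollary}\label{cor:half}
In an equilibrium, suppose that $D=N_G(j)\setminus N_G[i]$ is nonempty. Then $j$ does not sponsor all of her links to $D$. If the members of $D$ are pairwise twins, she sponsors fewer than half of them.
\end{corollary}

\begin{proof}
Take $T=D$ and $S=s_j\cap D$. If either claim fails, then $S\neq\varnothing$ and $y(D)\preceq2y(S)$. By Lemma~\ref{lem:dom} the last term of \eqref{eq:key} is then nonnegative, so $g(S)>c|S|$. This contradicts \eqref{eq:add} if $S=D$. It also does so if $D$ consists of twins, since $g_t$ is then constant on $D$ by symmetry.
\end{proof}

\begin{definition}
A set $M\subseteq N$ is a \emph{module} if its members all have the same neighbors outside $M$. Let $P(M)$ be the set of members of $M$ that are not adjacent to all other members. An \emph{obstruction} is a module $M$ that contains an edge and satisfies $P(M)=M$.
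\end{definition}

If $M$ is a module, then $P(M)$ is a module and $P(P(M))=P(M)$. So $P(M)$ is an obstruction whenever it contains an edge.

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}}]
If $P(N)$ contains no edge, then $G$ is core-periphery with core $N\setminus P(N)$. Otherwise there is an obstruction. We take one, $M$, that is minimal under inclusion, and derive a contradiction.

\medskip
\noindent\textbf{Case 1: $M$ induces a disconnected graph.}
Let $K$ be a component containing an edge, and fix $o\in M\setminus K$. Then $K$ is a module, and $N_G(j)\setminus N_G[o]=N_G(j)\cap K$ for every $j\in K$. Put $P=P(K)$ and $F=K\setminus P$. By minimality $P$ contains no edge, so $F\ne\varnothing$. The members of $F$ are twins, and so are the members of $P$.

By Corollary~\ref{cor:half} with $i=o$, the set $P$ cannot be empty: $K$ would be a clique in which everyone sponsors fewer than half of her links. So $|P|\ge2$. The same corollary, again with $i=o$, shows that each member of $P$ sponsors fewer than half of her links to $F$. Hence some $j\in F$ sponsors at least $(|P|+1)/2$ links to $P$. For any $i\in P$ we have $N_G(j)\setminus N_G[i]=P\setminus\{i\}$, and $j$ sponsors at least half of her links to this set. This contradicts Corollary~\ref{cor:half}.

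\medskip
\noindent\textbf{Case 2: $M$ induces a connected graph.}

\noindent\emph{Step A: Every $j\in M$ receives a link from a member of $M$.}
Choose a neighbor $t\in M$ of $j$, and then $i\in M\setminus N_G[t]$. The set $N_G(j)\setminus N_G[i]$ lies in $M$ and contains $t$. By Corollary~\ref{cor:half}, one of its members sponsors a link to $j$.

\smallskip
\noindent\emph{Step B: Some member of $M$ gains by linking to all of $M$.}
Let $i\in M$ and $T=M\setminus N_G[i]$, which is nonempty. By \eqref{eq:add}, some $t\in T$ has $g_t\le c$. By Step~A, $t\in s_j$ for some $j\in M$. Since $M$ is a module, $N_G(j)\subseteq N_G[i]\cup T$. So \eqref{eq:key} with $S=\{t\}$ gives
\begin{equation}\label{eq:last}
\val{zr\,(y_j-y_i)}\ge a_2>0,\qquad r=R^-_{jt}.
\end{equation}
It remains to choose $i$ so that \eqref{eq:last} fails.

Under (a), let $i$ maximize $y_i(\delta)$ over $M$. The left side is $\delta\,r(\delta)\bigl(y_j(\delta)-y_i(\delta)\bigr)\le0$.

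Under (b), let $i$ have the largest degree in $M$. The coefficient of $z^q$ in $y_j-y_i$ is at most $0$ for $q\le1$, and at most $(n-1)^q$ for $q\ge2$. The coefficient of $z^p$ in $r$ is $0$ for $p\le1$, and lies between $0$ and $(n-1)^{p-1}$ for $p\ge2$. So the left side is at most $\sum_{k\ge5}(k-4)(n-1)^{k-2}a_k<a_2$.

Under (c), let $y_i$ be $\preceq$-largest over $M$. The left side is at most $0$ by \eqref{eq:mono}.
\end{proof}

\section{Counterexamples to the Original Argument}\label{sec:counter}

Lemma~1 of ACHR concerns an agent $i$ who copies links of several sponsors, with distinct targets, and thereby becomes adjacent to all their neighbors. Consider the walks that start at a sponsor and use one of her copied links. The lemma asserts that these inject, without increase in length, into the walks from $i$ that use a new link.

\begin{example}
Let $G$ be a clique on $\mathbb Z/13\mathbb Z$ together with an isolated agent $i$. For each $l$, agent $i$ copies the link from $l$ to $l+1$, so she becomes adjacent to everyone.

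Let $p_k$ and $q_k$ count the walks of length $k$ in the clique that avoid $\{l,l+1\}$, starting from $l$ and from $l+2$ respectively. Then $p_0=q_0=1$, $p_{k+1}=11q_k$ and $q_{k+1}=2p_k+10q_k$. The number of walks from $l$ that use the link is $12^k-p_k$, which equals $1,12,166,2212$ for $k=1,\dots,4$. The sponsors therefore have $13\cdot2391$ such walks of length at most $4$. Agent $i$ has only $13+13^2+13^3+13^4=13\cdot2380$. So the injection does not exist.
\end{example}

The proof in ACHR identifies a walk's sponsor from the first new link in its image. With several sponsors, however, the image can begin with a link copied from someone else.

Proposition~1 of ACHR concludes that a profile admitting such an imitation is not an equilibrium. As they note, this implies that an equilibrium in which every agent receives a link is complete. That implication is false.

\begin{proposition}\label{prop:counter}
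Let $n=2m$ and $a_k=\delta^k$ with $\delta=1/n$. For all large $m$ there are a cost $c>0$ and an equilibrium in which every agent receives a link, but the network is not complete.
\end{proposition}

\begin{proof}
Let $G$ have core $C=\{1,\dots,m\}$ and periphery $P=\{m+1,\dots,2m\}$. Each $j\in C$ sponsors the link to $j+m$. The periphery sponsors all other links between $C$ and $P$, and each link inside $C$ has one sponsor. For $m\ge2$ everyone receives a link and $G$ is not complete. We evaluate all series at $z=\delta$ and let $m\to\infty$.

The values $y_C$ and $y_P$ of $y$ at core and peripheral agents solve
\[
y_P=1+\delta m\,y_C,\qquad y_C=1+\delta(m-1)y_C+\delta m\,y_P,
\]
so $y_C\to6$ and $y_P\to4$. The limits are the same for a core of size $m+1$, and every unilateral deviation produces a subgraph $G'$ of such a network. Hence, for large $m$, we have $y'_v\le7$ and $0\le R'_{uv}-I_{uv}\le\delta y'_v\le7\delta$ for all $u,v$. By the resolvent identity, a deviation by $i$ changes $y_v$, for $v\neq i$, by at most $\delta\sum_t(R'_{vi}y_t+R'_{vt}y_i)\le98\delta$.

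Let $G^+$ arise when $i\in P$ links to everyone, and let $t\in P\setminus\{i\}$. Let $G^-$ arise when $j\in C$ drops her link to $p=j+m$. From $R=I+\delta AR$,
\begin{align*}
R^+_{ii}&=1+\delta(y^+_i-R^+_{ii})=1+5\delta+o(\delta),\\
R^+_{it}&=\delta(y^+_t-R^+_{it})=4\delta+o(\delta),\\
R^-_{jj}&=1+\delta(y^-_j-R^-_{jj}-R^-_{jp})=1+5\delta+o(\delta),\\
R^-_{jp}&=\delta(y^-_p-R^-_{pp}-R^-_{jp})=3\delta+o(\delta).
\end{align*}
By \eqref{eq:res}, agent $i$ gains $\Gamma=\delta(R^+_{ii}+R^+_{it})y_P$ per link, and agent $j$ loses $L=\delta(R^-_{jj}y_P+R^-_{jp}y_C)$. Thus $L-\Gamma=(18-16+o(1))\delta^2>0$. Choose $c\in(\Gamma,L)$, so that $c=(4+o(1))\delta$.

Paying for an existing link never helps. Any other deviation can be carried out in three stages, some of which may be empty. First, dropping a link to a peripheral agent loses $L>c$. Second, dropping links to core agents loses at least $(6-o(1))\delta>c$ per link, by \eqref{eq:res}. Third, adding links within the periphery gains at most $\Gamma<c$ per link, by \eqref{eq:res} and because $R$ and $y$ increase with the set of links. So no deviation is profitable.
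\end{proof}

In this equilibrium the core pays for a link to every peripheral agent. It therefore also refutes Corollary~1 of ACHR and the conjecture in their Remark~4.1. The network is still core-periphery, as Theorem~\ref{thm:main} requires.

\section{Conclusion}

For Katz--Bonacich centrality and for rapidly decaying weights, the core-periphery property follows from the resolvent identity, a count of who pays for links, and the choice of a most central deviator.

For general weights one case remains open. Our proof shows that, in any counterexample to ACHR's theorem, a minimal obstruction is connected and each of its members receives a link from another member. Moreover, no member's cumulative walk counts dominate those of all the others. Excluding this configuration would prove the theorem in full.

\end{document}
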